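# Quantile-adaptive screening of directions for multi-index models with non-Gaussian covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression functions of $p$ covariates that depend on $k$ unknown linear combinations. For Gaussian covariates, homogeneous Lipschitz functions of this kind, including deep ReLU networks without biases, can be learned in time polynomial in $p$ with an exponent free of $k$ and of the accuracy. We show that Gaussianity is not needed. The same conclusion holds for any sub-Gaussian or log-concave design with bounded second moments after a Gaussian perturbation, and for log-concave designs with a smooth potential. The design law is unknown, and the independent error need not have any moment. The procedure ranks directions by a marginal utility computed at extreme conditional quantiles of the response. The approach extends to binary responses: an intersection of halfspaces through the mean, with normals spanning $k$ dimensions, can be learned under every log-concave law in time $p^{O(1)}(k/\varepsilon)^{O(k)}$. The best earlier bound known to us is $(p/\varepsilon)^{O(k)}$.

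*Key words and phrases.* Dimension reduction, fixed-parameter tractability, intersections of halfspaces, log-concave distributions, neural networks, sure screening.

## 1. Introduction

We consider a response that depends on a large number $p$ of covariates only through their projection on an unknown subspace of dimension $k$. The statistical cost of finding the subspace is roughly linear in $p$, but its computational cost is much less well understood. A procedure is *fixed-parameter tractable* if it attains accuracy $\varepsilon$ with sample size and running time at most $f(k,\varepsilon)p^{C}$, where $C$ is an absolute constant. In this paper we construct such procedures for designs that have no symmetry, no independence and no known density.

Sliced inverse regression [Li (1991)] and its relatives are fast, but they need a linearity condition on the design and can miss directions. Forward methods such as that of Xia et al. (2002) avoid this condition at the price of smoothing in $\mathbb R^p$. Polynomial regression applies to general sub-Gaussian designs, with an exponent of $p$ that grows with $k$ and $1/\varepsilon$ [Chandrasekaran et al. (2024)]. Other results require a known score function [Janzamin, Sedghi and Anandkumar (2015)], spherical symmetry [Joshi et al. (2025)] or a randomly shifted Gaussian or product law [Cornacchia, Mikulincer and Mossel (2025)]. Bruna and Hsu (2025) survey the area.

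For Gaussian covariates much more is known. Building on Chen and Meka (2020), Chen, Klivans and Meka (2021) proved that learning ReLU networks without biases is fixed-parameter tractable at every depth. Diakonikolas, Iakovidis, Kane and Ren (2025) extended this to all positively homogeneous $L$-Lipschitz functions of $k$ indices, in time $p^{O(1)}\exp\{(kL/\varepsilon)^{O(1)}\}$. These are the results closest to ours. They rely on the independence of the relevant and irrelevant parts of a Gaussian vector, which ensures that selecting observations by their response disturbs only relevant directions. Under a general design the selection can disturb every direction. To our knowledge, it has remained open whether tractability survives.

Our starting point is the quantile-adaptive screening of He, Wang and Hong (2013). They observed that a covariate with no effect at the center of the response distribution may stand out at another quantile. They therefore ranked covariates by a quantile-specific marginal utility, asked only that the retained set contain the active ones, and left model fitting to a second stage. Their theory concerns coordinates at a fixed quantile level, and it assumes that a marginal signal is present.

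We rank directions and let the level move far into the tail, where the signal can be proved to exist. A sufficiently extreme response forces a large value of some missing index. Many irrelevant directions may be disturbed too, but the number whose utility exceeds a fixed constant is bounded independently of $p$. The retained directions thus carry a fixed amount of the missing signal, and repeated screening finds a sufficient subspace.

A similar gap exists for binary responses. Intersections of halfspaces are tractable for the uniform law on a ball [Blum and Kannan (1997)] and for Gaussian laws [Vempala (2010b)]. For log-concave laws and hyperplanes through the mean, Klivans, Long and Tang (2009) treated two halfspaces. Vempala (2010a) obtained time $(pqk/\varepsilon)^{O(k)}$ for $q$ halfspaces whose normals span $k$ dimensions. By screening for unusually small utilities, we remove $k$ from the exponent of $p$ and remove the dependence on $q$.

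Several ingredients are borrowed. Second moments on thresholded residuals come from Chen and Meka (2020) and Chen, Klivans and Meka (2021). Slicing jointly on the response and the current indices, with a squared-distance potential, appears in Diakonikolas et al. (2025). Lemma 3.3 is in the spirit of Chang's (2002) lemma on large Fourier coefficients. Section 4 uses the empirical dual cone of Vempala (2010a) and a determinant argument familiar from linear bandits [Dani, Hayes and Kakade (2008)].

Section 2 describes the procedure and Section 3 gives its properties. Section 4 treats binary responses. Section 5 discusses the conditions and limitations, and Section 6 contains the proofs.

## 2. Quantile-adaptive screening of directions

### 2.1. A general framework

Write $\Pi_U$ for the orthogonal projection on a subspace $U$, and $\|\cdot\|$ for the Euclidean or spectral norm. The letters $C,c$ denote positive absolute constants that may change from line to line. Running times count real arithmetic operations. Eigendecompositions, linear programs and convex quadratic programs are treated as polynomial-time steps.

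We observe independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, where
$$
Y=F(X)+\xi,\qquad F(x)=F(\Pi_Vx),\qquad \dim V\le k\le p. \tag{2.1}
$$
The subspace $V$, the function $F$ and the laws of $X$ and $\xi$ are unknown. Since $F$ may depend very weakly on part of $V$, we do not try to recover $V$ itself. For $0<\varepsilon<1$, call a subspace $W$ *$\varepsilon$-sufficient* if
$$
\dim W\le k\qquad\text{and}\qquad E|F(X)-F(\Pi_WX)|\le\varepsilon .
$$
The aim of screening is a list of subspaces, of length independent of $p$, that contains an $\varepsilon$-sufficient one.

### 2.2. Ranking by marginal tail utility

Given a current subspace $W$, a point $z\in W$ and a weight function $\psi$, put
$$
\widehat M(W,z,\psi)=\frac1n\sum_{i=1}^n I(\|\Pi_WX_i-z\|\le2)\,\psi(Y_i)\,X_iX_i^T .
$$
The utility of a unit vector $u$ is $u^T\widehat Mu$. If $\psi(y)=I(y>t)$, it measures the size of the single variable $u^TX$ among those observations in the cell around $z$ whose response exceeds a given conditional quantile. Ranking orthogonal directions by utility is an eigenvalue problem.

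Let $K\ge2$ be the constant in the conditions of Section 3.1, and set
$$
\begin{gathered}
H=10K\sqrt k,\qquad R=224K^2kH/\varepsilon^2,\qquad m=\lceil6K^2R^2\rceil,\\
\omega=(8HKm)^{-1},\qquad \Lambda=\lceil2m\log(8Km)\rceil,\qquad D=\Lambda^2 .
\end{gathered}\tag{2.2}
$$
Each of $H,R,m,\omega^{-1},\Lambda,D$ is at most $(Kk/\varepsilon)^C$.

When $\xi=0$, we may use the family $\Psi_0$ of tail indicators $I(y>t)$ and $I(y<t)$, with integer $|t|\le2R$.

When there is noise, an extreme response is usually caused by the error. We then use signed weights whose conditional expectation given $X$ acts as a tail weight for $F(X)$. Let $\mathcal T$ be the set of real-valued functions
$$
\psi(y)=\sum_{|j|\le m}a_je^{2\mathrm ij\omega y},\qquad \sum_j|a_j|\le3 .
$$
Let $\Psi_1\subset\mathcal T$ consist of those whose coefficients have real and imaginary parts in $(60m)^{-1}e^{-\Lambda}\mathbb Z$. Rounding toward zero shows that every member of $\mathcal T$ is uniformly within $e^{-\Lambda}/10$ of a member of $\Psi_1$. Also $|\Psi_1|\le(Cme^\Lambda)^{2m+1}$.

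Take $\Psi=\Psi_1$, or optionally $\Psi=\Psi_0$ if $\xi=0$. Start with the list $\mathcal L_0$ containing only the zero subspace. For $j=1,\dots,2D$, draw a fresh sample of size $n$. For every $W\in\mathcal L_{j-1}$, every $z$ in a $1$-net of the ball of radius $R$ in $W$, and every $\psi\in\Psi$, do the following.

1. Let $U$ be the span of the $\min(D,p)$ leading eigenvectors of $\widehat M(W,z,\psi)$.
2. Add to $\mathcal L_j$ the span of each $k$-tuple from a $(2\Lambda)^{-1}$-net of the unit ball of $W+U$.

Nets are taken from cubic grids in the subspace concerned. The output is $\widehat{\mathcal L}=\bigcup_j\mathcal L_j$. Step 2 keeps the dimension at most $k$, so the cells do not become rarer from round to round.

## 3. Theoretical properties

### 3.1. Preliminaries

We use the following conditions, with a known constant $K\ge2$.

**(C1)** For every subspace $U$ of dimension $l\ge1$ and every $t\ge0$,
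$$P\{\|\Pi_UX\|>K(\sqrt l+t)\}\le e^{-t}.$$

**(C2)** For every subspace $U$ with $1\le\dim U\le2k$, the vector $\Pi_UX$ has a density on $U$ that is at least $\exp\{-K^2(k+\|x\|^2)\}$.

**(C3)** $F$ is $1$-Lipschitz and $|F(0)|\le1$. Moreover, $F$ is either convex or positively homogeneous, the latter meaning that $F(sx)=sF(x)$ for $s\ge0$.

**(C4)** $\xi$ is independent of $X$, and $P(|\xi|\le K)\ge3/4$.

**(C5)** For a known $\alpha\in(0,1)$ and all $0<t\le1$,
$$P(\xi\le t)\ge\alpha+t/K,\qquad P(\xi\le-t)\le\alpha-t/K.$$

Condition (C1) bounds the tails of projections. Condition (C2) says that low-dimensional projections can reach every point. The Lipschitz constant in (C3) is a normalization. Conditions (C4) and (C5) allow Cauchy errors, and they hold for $\xi=0$ with $\alpha=1/2$. Condition (C5) is used only in the second stage.

The first lemma gives designs that satisfy (C1) and (C2).

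**Lemma 3.1.**

(1) *Let $Z$ either satisfy $Ee^{u^TZ}\le e^{\|u\|^2/2}$ for all $u$, or be log-concave with $EZZ^T\preceq I$. Let $G\sim N(0,I)$ be independent of $Z$, and let $0<\sigma\le1$. Then $X=Z+\sigma G$ satisfies* (C1) *and* (C2) *with $K=C/\sigma$.*

(2) *Let $X$ have density $e^{-\phi}$, where $0\preceq\nabla^2\phi\preceq\beta I$ with $\beta\ge1$, and let $EXX^T\preceq I$. Then* (C1) *and* (C2) *hold with $K=C\sqrt\beta$.*

In part (1), $Z$ may be discrete, its coordinates may be dependent, and its law may be chosen with knowledge of $F$.

The next lemma replaces the minimum signal assumption customary in screening. Whenever $W$ is not sufficient, the missing part of $V$ has large utility for some tail weight.

**Lemma 3.2.** *Assume* (C1)–(C4). *Suppose that $\dim W\le k$ and $W$ is not $\varepsilon$-sufficient. Then there are a net point $z$ and a function $\psi^*\in\mathcal T$ such that*
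$$
w(x)=I(\|\Pi_Wx-z\|\le2)\,E\psi^*(F(x)+\xi)
$$
*satisfies $0\le w\le1$, $Ew(X)\ge e^{-\Lambda}$ and*
$$
E\{w(X)\|\Pi_V(I-\Pi_W)X\|^2\}\ge24K^2k\,Ew(X). \tag{3.1}
$$
*If $\xi=0$, the same holds for some $\psi^*\in\Psi_0$.*

### 3.2. Sure screening property

The main step is to limit the number of directions that compete with the signal. Eigenvalues are listed in decreasing order.

**Lemma 3.3.** *Assume* (C1). *Let $\Lambda\ge1$ be any integer and $D=\Lambda^2$. Let $0\le w\le1$ with $Ew(X)\ge e^{-\Lambda}$, and put $M=E\{w(X)XX^T\}/Ew(X)$. Then*
$$
\lambda_1(M)\le10K^2D,\qquad \lambda_j(M)\le10K^2\quad\text{for }D\le j\le p .
$$

**Remark.** The threshold $10K^2$ does not involve $\Lambda$. Moving to a more extreme quantile increases the number of competing directions, but does not raise the level that the signal must exceed. This property takes the place of Gaussian independence.

**Theorem 3.4 (Sure screening property).** *Under* (C1)–(C4), *for $n\ge p\log(2p)$,*
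$$
P\big(\widehat{\mathcal L}\text{ contains an }\varepsilon\text{-sufficient subspace}\big)\ge1-CDe^{\Lambda}\sqrt{p\log(2p)/n}.
$$
*The list has at most $\exp\{(Kk/\varepsilon)^C\}$ members and is computed in time $\exp\{(Kk/\varepsilon)^C\}(np)^C$.*

### 3.3. Estimation after screening

Let $\mathcal F_W$ be the class of functions $f\circ\Pi_W$, where $f$ is $1$-Lipschitz on $W$ and $|f(0)|\le1$. Let $\rho_\alpha(u)=u\{\alpha-I(u<0)\}$. Run the screening procedure $O(\log(1/\delta))$ times independently and merge the lists into one list $\widehat{\mathcal L}$. On a fresh sample, compute
$$
\widehat F\in\arg\min\Big\{\sum_i\rho_\alpha(Y_i-f(X_i)):\ f\in\mathcal F_W,\ W\in\widehat{\mathcal L}\Big\}.
$$
For each $W$ this is a linear program in the fitted values $f_i$ at the sample points and at $X_0=0$. Its solution extends to all $x$ by $f(x)=\min_i\{f_i+\|\Pi_W(x-X_i)\|\}$.

**Theorem 3.5.** *Assume* (C1)–(C5), *and let $0<\varepsilon,\delta<1/2$. Run the screening with accuracy $c\varepsilon^8/(K^7k^3)$. With a total of*
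$$
N=\exp\{(Kk/\varepsilon)^C\}\,p\log(2p)\log(1/\delta)
$$
*observations and time $N^C$, the estimator satisfies*
$$E_X\{\widehat F(X)-F(X)\}^2\le\varepsilon^2$$
*with probability at least $1-\delta$.*

A ReLU network without biases is positively homogeneous and depends only on the row space of its first weight matrix. Dividing the response by the Lipschitz constant gives the following consequence.

**Corollary 3.6.** *Let $F$ be an $L$-Lipschitz ReLU network without biases, where $L\ge1$, whose first weight matrix has rank at most $k$. Its depth and size are arbitrary. Under any design in Lemma* 3.1(1), *$F$ can be learned from examples $(X,F(X))$ to $L_2$ error $\varepsilon$, with probability at least $0.9$, in time*
$$p^C\exp\{(2kL/(\sigma\varepsilon))^C\}.$$

## 4. Screening with binary responses

Now suppose that $X$ has a log-concave density with mean zero, and that
$$
Y=I(b^TX\ge0\text{ for all }b\in\mathcal N). \tag{4.1}
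$$
Here $\mathcal N$ is an unknown nonempty set of unit vectors, finite or infinite, in a subspace $V$ with $\dim V\le k$. We do not assume (C2), so $X$ may be uniform on a convex body.

There may now be no far tail to visit. We use instead an extreme lower quantile of $\|\Pi_WX\|$ among the positive examples. On that slice, the missing part of each normal defines an almost nonnegative variable. Such a variable has either a noticeable mean or a small second moment.

The procedure has tuning constants $\rho,\theta,T,D,r,s$, which are specified in Section 6.5. Each step and each round uses fresh data.

1. Multiply the covariates by the inverse square root of an empirical second moment matrix. This preserves the form (4.1).
2. Form the set $\mathcal K=\{b:\|b\|\le1,\ b^TX_i\ge0\text{ whenever }Y_i=1\}$.
3. Start with the $p\times p$ matrix $A=0$ and perform at most $T$ rounds of the following.
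   - Let $W$ be spanned by $k$ leading eigenvectors of $A$.
   - With $w_i=Y_iI(\|\Pi_WX_i\|\le\rho)$, compute $\widehat\mu=n^{-1}\sum_iw_iX_i$ and $\widehat M=n^{-1}\sum_iw_iX_iX_i^T$.
   - Let $U$ be spanned by $\widehat\mu$ and the $\min(D,p)$ eigenvectors of $\widehat M$ with the *smallest* eigenvalues.
   - For each $u$ in an orthonormal basis of $U$, maximize $\pm u^T(I-\Pi_W)b$ over $b\in\mathcal K$.
   - If some maximum exceeds $\theta$, add $bb^T$ to $A$ for one such maximizer. Otherwise stop.
4. Partition the ball of radius $r$ in the last $W$ by a grid into cells of diameter at most $s/2$. Treat its complement as one more cell. Classify $x$ by majority vote in the cell of $\Pi_Wx$.

Each maximization in step 3 amounts to a Euclidean projection on a polyhedral cone, which is a convex quadratic program.

**Theorem 4.1.** *Let $0<\varepsilon<1$. For every log-concave density with mean zero and every model* (4.1), *the procedure uses*
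$$
N=(2k/\varepsilon)^{Ck}\,p\log(2p)
$$
*observations and time $N^C$. With probability at least $0.9$, its classifier has error probability at most $\varepsilon$.*

## 5. Discussions

### 5.1. The role of the conditions

Condition (C2) cannot simply be deleted from Theorem 3.5 without overcoming a standard computational barrier. The uniform law on $\{-1,1\}^p$ satisfies (C1). For $|S|=k$, the function
$$\min_{j\in S}|x_j|\prod_{j\in S}\operatorname{sign}(x_j)$$
satisfies (C3) and equals a parity on the support. Statistical query algorithms for such parities have complexity $p^{\Omega(k)}$ [Blum et al. (1994)].

There is similar evidence that a shape restriction such as (C3) is needed. For Gaussian designs and $k=1$, Damian et al. (2024) construct smooth links whose statistical query complexity is an arbitrarily high power of $p$.

### 5.2. Limitations

The results concern computational complexity. The constants in (2.2) are far too large for direct use, and we report no numerical study. The bound in Theorem 3.5 has the same form as the Gaussian bound of Diakonikolas et al. (2025), but we have not optimized the polynomial in its exponent.

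Networks with biases are covered only when they are convex functions. The error in (2.1) must be independent of the covariates. Theorem 4.1 assumes exact labels and hyperplanes through the mean, as does Vempala (2010a). Unlike his classifier, ours need not be an intersection of halfspaces.

## 6. Technical proofs

### 6.1. Properties of the design

**Proof of Lemma 3.1.** Let $\dim U=l$. For sub-Gaussian $Z$ as in the lemma, and hence for $G$, Hsu, Kakade and Zhang (2012) give
$$P(\|\Pi_UZ\|^2>l+2\sqrt{lt}+2t)\le e^{-t}.$$
For an isotropic log-concave $Z_0\in\mathbb R^l$, Paouris (2006) gives
$$P(\|Z_0\|\ge Cs\sqrt l)\le e^{-s\sqrt l},\qquad s\ge1.$$
A log-concave vector with second moment matrix at most $I$ is a contraction of an isotropic one plus a vector of norm at most $1$. Since projections preserve log-concavity, (C1) holds with an absolute constant for all these laws. A union bound gives it for $Z+\sigma G$.

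Now let $l\le2k$, and let $f$ be the density of $\Pi_UX$. In case (1), Jensen's inequality gives
$$
f(x)\ge(2\pi\sigma^2)^{-l/2}\exp\Big\{-\frac{E\|x-\Pi_UZ\|^2}{2\sigma^2}\Big\}\ge(2\pi)^{-k}\exp\Big\{-\frac{\|x\|^2+2k}{\sigma^2}\Big\},
$$
which implies (C2).

In case (2), $f(x)e^{\beta\|x\|^2/2}$ is an integral of log-convex functions, and so is log-convex. Hence for each $y$ there is a vector $g$ with
$$f(x)\ge f(y)\exp\{g^T(x-y)-\beta\|x-y\|^2/2\}.$$
Integrating in $x$ shows that $f(y)\le(\beta/2\pi)^{l/2}$ for every $y$.

The ball of radius $\sqrt{2l}$ has probability at least $1/2$ and volume at most $C^l$. It therefore contains a point $y$ with $f(y)\ge C^{-l}$. Midpoint convexity gives
$$
\log f(x)\ge2\log f(y)-\log f(2y-x)-\beta\|x-y\|^2\ge-C\beta(k+\|x\|^2).\qquad\square
$$

Let $\mathcal E$ be a standard exponential variable. Condition (C1) says that $\|\Pi_UX\|$ is stochastically smaller than $K(\sqrt l+\mathcal E)$. Since $E(a+\mathcal E)^2=(a+1)^2+1$,
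$$
\|EXX^T\|\le5K^2,\qquad E\|\Pi_UX\|^2\le8K^2k\quad\text{if }\dim U\le2k. \tag{6.1}
$$

**Proof of Lemma 3.3.** Let $\nu$ have density $w/Ew(X)\le e^\Lambda$ with respect to the law of $X$. For $\dim U=l\le D$, condition (C1) gives
$$
\nu\{\|\Pi_Ux\|>K(\sqrt l+\Lambda+t)\}\le e^{-t}.
$$
Therefore
$$\operatorname{tr}(\Pi_UM)\le K^2\{(2\Lambda+1)^2+1\}\le10K^2D.$$
Apply this to the leading eigenvector and, if $p\ge D$, to the span of the $D$ leading eigenvectors. $\square$

**Lemma 6.1.** *Assume* (C1). *Let $\chi$ be a fixed function of $(X,Y)$ with $|\chi|\le3$. For $n\ge p\log(2p)$,*
$$
E\Big\|\frac1n\sum_{i=1}^n\chi_iX_iX_i^T-E\chi XX^T\Big\|\le CK^2\sqrt{p\log(2p)/n}.
$$

**Proof.** For independent centered symmetric $p\times p$ matrices $S_i$, Tropp (2016, Theorem I) gives
$$
E\Big\|\sum_iS_i\Big\|\le C\sqrt{\log(2p)}\,\Big\|\sum_iES_i^2\Big\|^{1/2}+C\log(2p)\big(E\max_i\|S_i\|^2\big)^{1/2}.
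$$
Take $S_i=\chi_iX_iX_i^T-E\chi XX^T$. The Cauchy–Schwarz inequality and (C1) give
$$ES_i^2\preceq9E\|X\|^2XX^T\preceq CK^4pI.$$
A union bound in (C1) shows that $\max_i\|X_i\|$ is stochastically smaller than $K(\sqrt p+\log n+\mathcal E)$. Hence
$$\big(E\max_i\|S_i\|^2\big)^{1/2}\le CK^2(p+\log^2n).$$
Divide by $n$, and use $\log^2n\le C\sqrt n$ and $\log(2p)\le p$. $\square$

### 6.2. Proof of Lemma 3.2

Write $\Pi=\Pi_W$, $Q=\Pi_{V+W}$, $B=\Pi_V(I-\Pi)$ and $\Delta(x)=F(x)-F(\Pi x)$. By (2.1) and the Lipschitz property,
$$
\Delta(x)=\Delta(Qx),\qquad|\Delta(x)|\le\|Bx\|\le\|Qx\|. \tag{6.2}
$$

*A point with a large residual.* Put $r=16K^2k/\varepsilon$. By (6.1),
$$E\{\|QX\|I(\|QX\|>r)\}\le\varepsilon/2.$$
Since $E|\Delta(X)|>\varepsilon$, there is $x^*\in V+W$ with $\|x^*\|\le r$ and $|\Delta(x^*)|>\varepsilon/2$. We claim that some $a\in V+W$ satisfies
$$
\|a\|\le14Hr/\varepsilon=R,\qquad|\Delta(a)|=7H. \tag{6.3}
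$$
If $F$ is homogeneous, take $a=7Hx^*/|\Delta(x^*)|$.

If $F$ is convex, put $a_s=\Pi x^*+s(I-\Pi)x^*$. The function
$$s\mapsto\Delta(a_s)=F(a_s)-F(\Pi x^*)$$
is convex, vanishes at $0$, and exceeds $\varepsilon/2$ in absolute value at $1$. It is therefore at least $|s|\varepsilon/2$ either for all $s\ge1$ or for all $s\le0$. By continuity it equals $7H$ at some $s$ with $|s|\le14H/\varepsilon$. As $\|a_s\|\le\max(1,|s|)r$, this proves (6.3).

*The cell.* Choose a net point $z$ with $\|z-\Pi a\|\le1$, and put $y_0=F(\Pi a)$. Define
$$
\mathcal C=\{\|\Pi x-z\|\le2\},\qquad \mathcal A=\mathcal C\cap\{\|Bx\|\le7K\sqrt k\},\qquad\mathcal B=\{\|Qx-a\|\le1\}.
$$
Then $\mathcal B\subset\mathcal C$. By (6.2) and (6.3),
$$
\begin{aligned}
&|F(x)-y_0|\le7K\sqrt k+3\le H&&\text{on }\mathcal A,\\
&6H\le|F(x)-y_0|\le8H&&\text{on }\mathcal B .
\end{aligned}\tag{6.4}
$$
A unit ball of dimension at most $2k$ contains a cube of side $1/k$. Thus (C2) gives
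$$
P(X\in\mathcal B)\ge k^{-2k}\exp[-K^2\{k+(R+1)^2\}]\ge e^{-m}. \tag{6.5}
$$

It suffices to find $\psi^*$ such that $0\le w\le1$, $Ew(X)\ge e^{-\Lambda}$ and
$$
E\{w(X)I(X\in\mathcal A)\}\le\tfrac12Ew(X). \tag{6.6}
$$
Indeed, $w$ vanishes off $\mathcal C$, and $\|Bx\|^2>49K^2k$ on $\mathcal C\setminus\mathcal A$. So (6.6) implies (3.1).

*Exact responses.* The sign of $F-y_0$ is constant on $\mathcal B$. If it is positive, take $\psi^*(y)=I(y>t)$ with an integer $t\in(y_0+H,y_0+6H)$. If it is negative, take the corresponding lower tail. In both cases $|t|\le1+R+6H\le2R$. Then $w=0$ on $\mathcal A$ and $w=1$ on $\mathcal B$. Hence (6.6) holds, and $Ew(X)\ge e^{-m}\ge e^{-\Lambda}$.

*Noisy responses.* By the binomial theorem,
$$
\sin^{2m}\{\omega(y-y_0)\}=\sum_{|j|\le m}c_je^{2\mathrm ij\omega y},\qquad c_{-j}=\overline{c_j},\qquad\sum_j|c_j|=1 .
$$
Let $\varphi$ be the characteristic function of $\xi$. For $|t|\le1/(2K)$, condition (C4) gives
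$$\operatorname{Re}\varphi(t)\ge\tfrac34\cos\tfrac12-\tfrac14>\tfrac13.$$
Since $2m\omega\le1/(2K)$, the function
$$
\psi^*(y)=\sum_{|j|\le m}\frac{c_j}{\varphi(2j\omega)}e^{2\mathrm ij\omega y}
$$
is real-valued and belongs to $\mathcal T$. For this choice,
$$
w(x)=I(x\in\mathcal C)\sin^{2m}\{\omega(F(x)-y_0)\}\in[0,1].
$$
We have $8H\omega\le1$, and $t/2\le\sin t\le t$ on $[0,1]$. By (6.4), $w\le(H\omega)^{2m}$ on $\mathcal A$ and $w\ge(3H\omega)^{2m}$ on $\mathcal B$. With (6.5),
$$
Ew(X)\ge(9/e)^m(H\omega)^{2m}\ge2(H\omega)^{2m}.
$$
This proves (6.6). Finally, $(H\omega)^{2m}=(8Km)^{-2m}\ge e^{-\Lambda}$. $\square$

### 6.3. Proof of Theorem 3.4

Let $v_1,\dots,v_k$ be an orthonormal basis of $V$, padded with zero vectors if necessary. Define
$$
\Phi(W)=\sum_{i=1}^k\|(I-\Pi_W)v_i\|^2\in[0,k].
$$
We follow a single sequence $W_j\in\mathcal L_j$, starting at $W_0=\{0\}$ and stopping when an $\varepsilon$-sufficient subspace is reached.

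Suppose that $W=W_{j-1}$ is not sufficient. Take $z,\psi^*,w$ from Lemma 3.2, and take $\psi\in\Psi$ with $\|\psi-\psi^*\|_\infty\le e^{-\Lambda}/10$. These choices depend only on the samples before round $j$. Let $M$ be as in Lemma 3.3, and put
$$\widetilde M=\widehat M(W,z,\psi)/Ew(X).$$
Rescaling does not change the leading eigenspace $U$.

By (C4) and (6.1), the conditional mean of $\widetilde M$ is within $K^2/2$ of $M$. By Lemma 6.1 and Markov's inequality,
$$
\|\widetilde M-M\|\le K^2 \tag{6.7}
$$
except with conditional probability at most $Ce^\Lambda\sqrt{p\log(2p)/n}$.

Assume (6.7). By Lemma 3.3 and Weyl's inequality, the eigenvalues of $\widetilde M$ are at most $11K^2D$ on $U$ and at most $11K^2$ on $U^\perp$. Consequently,
$$
M\preceq12K^2(I+D\,\Pi_U).
$$
Put $d_i=(I-\Pi_W)v_i$. The last display and (3.1) give
$$
24K^2k\le\sum_id_i^TMd_i\le12K^2\Big(k+D\sum_i\|\Pi_Ud_i\|^2\Big).
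$$
Hence
$$
\sum_i\|\Pi_Ud_i\|^2\ge k/D. \tag{6.8}
$$

Let $S=W+U$. Since $\Pi_Wv_i+\Pi_Ud_i\in S$,
$$
\|(I-\Pi_S)v_i\|^2\le\|d_i\|^2-\|\Pi_Ud_i\|^2 .
$$
Choose net points $u_i\in S$ within $(2\Lambda)^{-1}$ of $\Pi_Sv_i$, and let $W_j\in\mathcal L_j$ be their span. By Pythagoras' theorem and (6.8),
$$
\Phi(W_j)\le\sum_i\|v_i-u_i\|^2\le\Phi(W_{j-1})-\frac kD+\frac k{4D}.
$$
This decrease cannot occur $2D$ times. A union bound over the rounds proves the probability statement.

Each subspace generates at most
$$(CR\sqrt k)^k\,|\Psi|\,(C\Lambda\sqrt{k+D})^{k(k+D)}$$
successors, and there are $2D$ rounds. The bounds on the list and on the running time follow from (2.2). $\square$

### 6.4. Proof of Theorem 3.5

Let $\eta=c\varepsilon^8/(K^7k^3)$ be the screening accuracy. Choose $n$ in Theorem 3.4 so that each run succeeds with probability at least $1/2$. The merged list then contains an $\eta$-sufficient subspace with probability at least $1-\delta/2$. Condition on such a list.

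On the second-stage sample, of size $n'$, define
$$
\mathcal R_{n'}(f)=\frac1{n'}\sum_i\{\rho_\alpha(Y_i-f(X_i))-\rho_\alpha(\xi_i)\},\qquad\mathcal R(f)=E\mathcal R_{n'}(f).
$$
The estimator minimizes $\mathcal R_{n'}$. For $f\in\mathcal F_W$, a summand is bounded in absolute value by
$$
|f(X)-F(X)|\le2+\|\Pi_WX\|+\|\Pi_VX\|. \tag{6.9}
$$
By (C1), the right side has subexponential norm at most $CK\sqrt k$.

Put $r=K^2k/\eta$. Rounding function values on a grid shows that $\mathcal F_W$ has an $\eta$-net, in the supremum norm on $\{\|\Pi_Wx\|\le r\}$, of log-cardinality at most $(Cr\sqrt k/\eta)^{k+1}$. Replacing $f$ by its net point changes a summand by at most
$$
\eta+2(1+\|\Pi_WX\|)I(\|\Pi_WX\|>r).
$$
This variable has mean at most $C\eta$, by (6.1), and subexponential norm at most $CK\sqrt k$.

Apply Bernstein's inequality to these variables and to all net points, for all $W$ in the list. If
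$$
n'\ge CK^2k\eta^{-2}\big\{(Cr\sqrt k/\eta)^{k+1}+\log(|\widehat{\mathcal L}|/\delta)\big\},
$$
then $|\mathcal R_{n'}-\mathcal R|\le C\eta$ on all the classes, with probability at least $1-\delta/2$. For a sufficient $W$, the function $F\circ\Pi_W$ belongs to $\mathcal F_W$ and has $\mathcal R(F\circ\Pi_W)\le\eta$. Hence $\mathcal R(\widehat F)\le C\eta$.

By the identity of Knight (1998) and (C5),
$$
E\{\rho_\alpha(\xi-u)-\rho_\alpha(\xi)\}=\int_0^u\{P(\xi\le t)-\alpha\}\,dt\ge J(|u|),
$$
where $J(u)=K^{-1}\int_0^u\min(t,1)\,dt$ is convex. Jensen's inequality gives $J(E_X|\widehat F-F|)\le C\eta$, and so $E_X|\widehat F-F|\le C\sqrt{K\eta}$. Finally, by the Cauchy–Schwarz inequality and (6.9),
$$
E_X(\widehat F-F)^2\le\big(E_X|\widehat F-F|\big)^{1/2}\big(E_X|\widehat F-F|^3\big)^{1/2}\le C(K\eta)^{1/4}(K^2k)^{3/4}\le\varepsilon^2 .
$$
All sample sizes and running times are within the stated bounds. $\square$

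### 6.5. Proof of Theorem 4.1

Apply Lemma 6.1 to the isotropic image of $X$. It shows that, with $Cp\log(2p)$ observations and probability at least $0.99$, step 1 yields
$$\tfrac12I\preceq EXX^T\preceq2I.$$
We condition on this event and work in the new coordinates. As in the proof of Lemma 3.1, (C1) holds with an absolute $K$.

We use three known facts. In them $c_0\in(0,1)$ is an absolute constant and $U$ is any subspace of dimension $l\ge1$.

- **(L1)** The density of $\Pi_UX$ is at least $c_0^l$ on $\{\|x\|\le c_0\}$. If $l=1$, it is at most $2$ everywhere [Lovász and Vempala (2007), Theorem 5.14 and Lemma 5.5].
- **(L2)** $P(\|\Pi_UX\|\le c_0\sqrt l)\le e^{-\sqrt l}$ [Paouris (2012)].
- **(L3)** Every real log-concave variable $Z$ satisfies $EZ^2\le C(E|Z|)^2$ [Lovász and Vempala (2007), Theorem 5.22].

By (L1), if $\dim U\le2k$ and $\mathcal B$ is a ball of radius $t$ contained in $\{x\in U:\|x\|\le c_0\}$, then
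$$
P(\Pi_UX\in\mathcal B)\ge(c_0t/k)^{2k}. \tag{6.10}
$$

The constants for this proof are defined in the following order:
$$
\begin{gathered}
\gamma=\frac{\varepsilon^2}{128},\qquad t_0=\frac{c_0\gamma}4,\qquad L=\frac{4k}{t_0}\log\frac k{c_0t_0},\qquad s=\frac\varepsilon{8L},\qquad r=4\sqrt{k/\varepsilon},\\
\zeta=\frac s{2r},\qquad\rho=c_1\zeta,\qquad\Lambda=\Big\lceil2k\log\frac{2k}{c_0\gamma\rho}\Big\rceil,\qquad D=(\Lambda+1)^2,\\
\theta=\rho/\Lambda^2,\qquad T=\lceil C_1k\log(2k/\theta)\rceil,\qquad\eta=\theta/\sqrt T .
\end{gathered}
$$
Here $c_1\le c_0$ is a small absolute constant and $C_1$ is a large one. All these quantities and their reciprocals are at most $(2k/\varepsilon)^C$, and $e^\Lambda\le(2k/\varepsilon)^{Ck}$.

Step 4 has at most $(2k/\varepsilon)^{Ck}$ cells. Majority vote minimizes the empirical error over rules that are constant on cells. By Hoeffding's inequality and a union bound, $(2k/\varepsilon)^{Ck}$ observations bring its error within $\varepsilon/2$ of the best such rule, with probability at least $0.99$.

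It therefore suffices to exhibit a cellwise constant rule with error at most $\varepsilon/2$. If $P(Y=1)<\varepsilon/2$, the zero rule works. Assume from now on that $P(Y=1)\ge\varepsilon/2$.

*An interior point.* Let $h(x)=\inf_{b\in\mathcal N}b^Tx$. This function is concave, positively homogeneous and $1$-Lipschitz, and it depends only on $\Pi_Vx$. Also $Y=I\{h(X)\ge0\}$.

For $b\in\mathcal N$, (L1) gives $P(|b^TX|\le\varepsilon/16)\le\varepsilon/4$. Hence $E(Yb^TX)\ge\varepsilon^2/64$. The point $x_0=\frac12\Pi_VE(YX)$ thus satisfies
$$
\|x_0\|\le1,\qquad h(x_0)\ge\gamma. \tag{6.11}
$$

*The set $\mathcal K$ is close to $V$.* Suppose that $\|b\|\le1$ and $\|(I-\Pi_V)b\|>\eta$. Let $u_b$ be the unit vector along $(I-\Pi_V)b$. In $V+\mathbb Ru_b$, consider the ball with center $c_0(\eta x_0/8-u_b/2)$ and radius $c_0\gamma\eta/8$. Its points satisfy $\|x\|\le c_0$, $h(x)\ge0$ and $b^Tx<0$. By (6.10),
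$$
P(Y=1,\ b^TX<0)\ge\pi_0:=\{c_0^2\gamma\eta/(8k)\}^{2k}.
$$
As $b$ varies, the sets $\{x:h(x)\ge0,\ b^Tx<0\}$ form a class of VC dimension at most $p$. By the $\varepsilon$-net theorem [Blumer et al. (1989)], a sample of size $Cp\pi_0^{-1}\log(2/\pi_0)$ meets every member of probability at least $\pi_0$, with probability at least $0.99$. On this event,
$$
\mathcal N\subset\mathcal K\subset\{b:\|(I-\Pi_V)b\|\le\eta\}. \tag{6.12}
$$

*One round of screening.* Fix the current $W$, which is independent of the sample of this round. Let $\pi_W$ be the probability of the convex set
$$\{x:h(x)\ge0,\ \|\Pi_Wx\|\le\rho\},$$
and let $\nu$ be the conditional law of $X$ on that set. Then $\nu$ is log-concave. The ball in $V+W$ with center $\rho x_0/2$ and radius $\gamma\rho/2$ satisfies both constraints. Therefore (6.10) gives $\pi_W\ge e^{-\Lambda}$.

Put $\mu=E_\nu X$ and $M=E_\nu XX^T$. Put also $\widetilde\mu=\widehat\mu/\pi_W$ and $\widetilde M=\widehat M/\pi_W$. Let $\kappa\le c_0^2/4$ be a small absolute constant, and take $n=CT^2e^{2\Lambda}p\log(2p)$. Lemma 6.1, the bound $E\|\widehat\mu-E\widehat\mu\|^2\le2p/n$ and Markov's inequality give
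$$
\|\widetilde\mu-\mu\|\le\kappa,\qquad\|\widetilde M-M\|\le\kappa
$$
in all rounds, with probability at least $0.99$. Lemma 3.3 gives $\|\mu\|\le\|M\|^{1/2}\le C\Lambda$, so that $\|\widetilde\mu\|\le C\Lambda$.

If $S$ is any subspace of dimension $D$, then (L2) gives
$$\nu(\|\Pi_Sx\|\le c_0\sqrt D)\le e^{\Lambda-\sqrt D}<1/2.$$
Thus $\operatorname{tr}(\Pi_SM)\ge c_0^2D/2$, and the $D$th smallest eigenvalue of $M$ is at least $c_0^2/2$. Let $U_0\subset U$ be the span of the retained eigenvectors. Since $\widetilde M\succeq0$, Weyl's inequality yields
$$
\frac{c_0^2}4\|(I-\Pi_{U_0})v\|^2\le v^T\widetilde Mv\le v^TMv+\kappa\|v\|^2\qquad\text{for all }v. \tag{6.13}
$$
If $p\le D$, the left side is zero and (6.13) still holds.

Take $b\in\mathcal N$ and $v=(I-\Pi_W)b$. Under $\nu$,
$$v^TX=b^TX-b^T\Pi_WX\ge-\rho,$$
so $E_\nu|v^TX|\le v^T\mu+2\rho$. By (L3), and because $\widetilde\mu\in U$,
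$$
(v^TMv)^{1/2}\le C(v^T\mu+2\rho)\le C\big(\Lambda\|\Pi_Uv\|+\kappa\|v\|+\rho\big).
$$
Combine this with (6.13) and $\|v\|\le\|\Pi_Uv\|+\|(I-\Pi_{U_0})v\|$. For small $\kappa$, the terms in $\|v\|$ can be absorbed on the left, and we obtain
$$
\|v\|\le C\Lambda\|\Pi_Uv\|+C\rho .
$$
If the procedure stops in this round, then $\mathcal N\subset\mathcal K$ implies $\|\Pi_Uv\|\le\theta\sqrt{D+1}\le3\Lambda\theta$. For small $c_1$, stopping therefore implies
$$
\|(I-\Pi_W)b\|\le C\rho\le\zeta\qquad\text{for every }b\in\mathcal N. \tag{6.14}
$$

*The procedure stops.* Suppose that it makes $T$ updates $b_1,\dots,b_T$, and let $A_j=\sum_{i\le j}b_ib_i^T$. By (6.12), for $j\le T$,
$$
\sum_{l>k}\lambda_l(A_j)\le\operatorname{tr}\{(I-\Pi_V)A_j\}\le j\eta^2\le\theta^2. \tag{6.15}
$$
The component of $b_{j+1}$ orthogonal to the $k$ leading eigenvectors of $A_j$ has norm greater than $\theta$. Hence
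$$b_{j+1}^T(\theta^2I+A_j)^{-1}b_{j+1}\ge1/2.$$
Each update thus multiplies $\det(I+A_j/\theta^2)$ by at least $3/2$. Using (6.15) again,
$$
(3/2)^T\le\det(I+A_T/\theta^2)\le e\,(1+T/\theta^2)^k .
$$
This is false when $C_1$ is large. So the procedure stops, and (6.14) holds for its last $W$.

*A cellwise constant rule.* By Prékopa's theorem, $g(t)=-\log P\{h(X)\ge t\}$ is convex. It is also nonnegative and nondecreasing. By (6.11), $h\ge t_0$ on the ball in $V$ with center $c_0x_0/2$ and radius $t_0$. So (6.10) gives $g(t_0)\le Lt_0/2$.

It follows that $g$, and therefore $e^{-g}$, is $L$-Lipschitz on $(-\infty,t_0/2]$. Since $s<t_0/2$,
$$
P\{|h(X)|\le s\}\le2Ls=\varepsilon/4. \tag{6.16}
$$
Let $Q=\Pi_{V+W}$. Markov's inequality gives $P(\|QX\|>r)\le4k/r^2=\varepsilon/4$. Every $(I-\Pi_W)b$ with $b\in\mathcal N$ lies in $V+W$. Hence, when $\|Qx\|\le r$, (6.14) gives
$$|h(x)-h(\Pi_Wx)|\le\zeta r=s/2.$$

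Label each bounded cell by $I\{h(z)\ge0\}$ for one of its points $z$, and label the outer cell arbitrarily. This rule is correct whenever $\|QX\|\le r$ and $|h(X)|>s$. By (6.16), its error is at most $\varepsilon/2$.

The four exceptional events have total probability at most $0.04$, and the sample sizes sum to at most $N$. $\square$
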